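\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\h}{\mathfrak h}
\newcommand{\hor}{\mathfrak{hor}}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\hF}{\widehat F}
\newcommand{\hV}{\widehat V}
\newcommand{\grten}{\mathbin{\widehat\otimes}}
\newcommand{\Dur}{\DJ ur\dj evi\'c}
\usepackage[T1]{fontenc}

\begin{document}
\title[Quantum Characteristic Classes]{Characteristic Classes of Quantum Principal Bundles\\ Beyond Multiplicative Connections}
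\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weil homomorphism of a quantum principal bundle, constructed by \Dur{} from a regular and multiplicative connection, is shown to exist under weaker assumptions and on a larger domain. Multiplicativity is removed for every bicovariant calculus. For inner calculi, regularity is replaced by commutation with the forms on the base. The algebra of all characteristic classes of regular connections is determined. In the Koszul case it consists of the invariant braided polynomials on second-order jets. Counterexamples show that the remaining assumptions cannot be dropped.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Weil homomorphism in the theory of quantum principal bundles set up by \Dur{} in \cite{D2}. Theorem 5.3 of that paper attaches cohomology classes of the base to invariant polynomials of the structure quantum group. It rests on two assumptions. The bundle must carry a \emph{regular} connection, one which commutes in a braided sense with all horizontal forms. This connection must also be \emph{multiplicative}, that is, it must respect the quadratic relations among left-invariant forms on the group.

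In the later treatments \cite{D3,D4}, a regular connection which is not multiplicative is handled by passing to a quotient calculus, and this changes the forms on the base. A variant under a transversality condition is given in \cite{D3}. These papers also introduce characteristic classes of arbitrary bundles, for which a classifying space is described in \cite{D5}. Those classes have a different domain and in general do not include the regular ones. For the classical calculus on a Lie group, Alekseev and Meinrenken \cite{AM2} extended the Weil homomorphism to all noncommutative differential algebras with a connection. The Chern--Galois character \cite{BH} needs no assumptions, but it takes values in cyclic homology.

Here we remove the second assumption, relax the first, and find all the classes that regular connections can give. The material is arranged in the following way.

Section 2 fixes the notation. In Section 3 the Weil homomorphism is constructed in two situations (Theorem~\ref{main}). In the first, the calculus on the group is arbitrary and the bundle has a regular connection, multiplicative or not. In the second, the calculus on the group is inner and the bundle has a connection which commutes with the forms on the base. The tools are the preconnections of \cite{D1} and the transgression argument of \cite{D2}. The point is to define the curvature on the whole augmentation ideal, where the Bianchi identity holds without multiplicativity.

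In Section 4 we introduce an algebra $\Sy_\Gamma$ which records all relations among the curvature components of a regular connection. We then rebuild the calculus on the bundle from its horizontal part. This extends a construction of \cite{D2} to the non-multiplicative case.

Section 5 contains the classification (Theorem~\ref{class}). Every natural assignment of a cohomology class to bundles with a regular connection is the Weil class of a unique invariant element of $\Sy_\Gamma$. The classes of \cite{D2} form a quotient of this algebra, and we show that they are exactly the natural classes of regular multiplicative connections. It was shown in \cite{D3,D4} that they exhaust the universal polynomial expressions in such a connection. We make no assumption on the form of a class, in the spirit of \cite{FH}, and we prove that no class vanishes on all bundles.

Section 6 gives examples, including a nonzero new class over the $3$-torus. It also disproves the statement one would like best, namely that the Weil homomorphism extends naturally to all bundles. This fails for inner calculi if the commutation assumption is dropped. For non-inner calculi it fails even when the base is a classical manifold whose forms are central.

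The appendix identifies $\Sy_\Gamma$ with a braided symmetric algebra under a homological condition weaker than Koszulness.

\section{Preparatory Material}

Let $G$ be a compact matrix quantum group with Hopf *-algebra $\A$, coproduct $\phi(a)=a^{(1)}\otimes a^{(2)}$, counit $\epsilon$ and antipode $\kappa$. Right coactions are written $x\mapsto x^{(0)}\otimes x^{(1)}$, and $\ad(a)=a^{(2)}\otimes\kappa(a^{(1)})a^{(3)}$. Since $\A$ is cosemisimple, the functor of invariants $X\mapsto X^G$ is exact. Algebras are unital and nonzero. In graded *-algebras $(xy)^*=(-1)^{|x||y|}y^*x^*$, and brackets denote graded commutators.

The space $U=\ker\epsilon$ is a crossed (Yetter--Drinfeld) module under right multiplication and $\ad$. It has the involution $a^\dagger=-\kappa(a)^*$. We fix a bicovariant *-calculus $\Gamma$ over $G$ \cite{W}. Its space of left-invariant forms is $V=U/\R$, where $\R$ is a $\dagger$-stable crossed submodule. The case $\R=0$ is the universal calculus. The projection is $\pi(a)=\kappa(a^{(1)})da^{(2)}$, and $V$ carries the coaction $\varpi$, the action $\pi(a)\circ b=\pi(ab)-\epsilon(a)\pi(b)$ and the braiding $\sigma(x\otimes y)=y^{(0)}\otimes x\circ y^{(1)}$. We call $\Gamma$ \emph{inner} if $da=\theta a-a\theta$ for some $\theta\in V^G$. The standard calculi on $q$-deformed matrix groups and all calculi on finite groups are inner.

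Put $r(a)=\pi(a^{(1)})\otimes\pi(a^{(2)})$ and $N=r(\R)$. Higher forms on $G$ are given by the universal envelope $\Gamma^\wedge$, whose left-invariant part is $\Lambda=V^\otimes/(N)$. We fix a graded linear section $\iota\colon\Lambda\to V^\otimes$. The map $r$ is equivariant, and the formula for $\circ$ gives
\begin{gather}
(I-\sigma)r(a)=\pi(a^{(2)})\otimes\pi\bigl(\kappa(a^{(1)})a^{(3)}\bigr)\qquad(a\in\A),\label{flip}\\
r(a)\circ b=r(ab),\qquad r(a)^*=r(a^\dagger)\qquad(a\in\R).\label{r}
\end{gather}
Hence $\R_2=\R\cap\ker r$ is a $\dagger$-stable crossed submodule. We call $\hV=U/\R_2$ the space of \emph{second-order jets}. It fits into an exact sequence $0\to N\to\hV\to V\to0$.

For $X=U,\hV,V$ let $\Sy(X)$ be the quotient of $X^\otimes$ by the ideal generated by $\mathrm{im}(I-\sigma)$, with $X$ placed in degree two. Put $\I(X)=\Sy(X)^G$. In $\Sy(X)$ we have $st=t^{(0)}(s\circ t^{(1)})$. If $\h$ is a graded comodule *-algebra and $Y$ is a graded *-algebra in crossed modules, then $\h\ltimes Y$ denotes the algebra $\h\otimes Y$ with
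\begin{equation}\label{cross}
y\varphi=(-1)^{|y||\varphi|}\varphi^{(0)}(y\circ\varphi^{(1)}).
\end{equation}

A quantum principal bundle $P$ over $M$ is a *-algebra $\B$ with a *-coaction $F$ such that each $a\in\A$ can be written as
\begin{equation}\label{free}
1\otimes a=\sum_kq_kF(b_k),\qquad q_k,b_k\in\B .
\end{equation}
The functions on $M$ form the algebra $\B^G$. For every irreducible unitary representation $u$ there are $b_{kj},q_{ki}\in\B$ with
$$F(b_{kj})=\sum_lb_{kl}\otimes u_{lj},\qquad F(q_{ki})=\sum_lq_{kl}\otimes\kappa(u_{il}),\qquad\sum_kq_{ki}b_{kj}=\delta_{ij}$$
\cite[Appendix B]{D2}. For trivial $u$ we take $q=b=1$. In a comodule algebra containing $\B$, any multiplet with $\varphi_j\mapsto\sum_i\varphi_i\otimes u_{ij}$ satisfies
\begin{equation}\label{mult}
\varphi_j=\sum_kw_kb_{kj},\qquad\text{where } w_k=\sum_i\varphi_iq_{ki}\text{ is invariant.}
\end{equation}

A \emph{calculus} on $P$ is a graded-differential *-algebra $\Omega(P)$ with $\Omega^0(P)=\B$ and the following two properties.

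\smallskip
(\emph{diff1}) It is generated by $\B$ as a differential algebra.

(\emph{diff2}) $F$ extends to a differential homomorphism $\hF\colon\Omega(P)\to\Omega(P)\grten\Gamma^\wedge$.

\smallskip\noindent
We put $\hor(P)=\hF^{-1}(\Omega(P)\otimes\A)$ and $\Omega(M)=\hor(P)^G$. The cohomology of $\Omega(M)$ is $H(M)$. A \emph{connection} is a hermitian map $\omega\colon V\to\Omega^1(P)$ with
\begin{equation}\label{con}
\hF\omega(v)=\omega(v^{(0)})\otimes v^{(1)}+1\otimes v .
\end{equation}
It is \emph{multiplicative} if $\omega^\otimes(N)=0$. It is \emph{regular} if $\omega(v)\varphi=(-1)^{|\varphi|}\varphi^{(0)}\omega(v\circ\varphi^{(1)})$ for all horizontal $\varphi$.

We shall use two results of \cite{D2}, valid for every connection. By Theorem 4.12 there, the map $\varphi\otimes\vartheta\mapsto\varphi\,\omega^\otimes(\iota\vartheta)$ is a bijection $\hor(P)\otimes\Lambda\to\Omega(P)$. By Proposition 4.6, the formula $D_\omega\varphi=d\varphi-(-1)^{|\varphi|}\varphi^{(0)}\omega\pi(\varphi^{(1)})$ defines a covariant operator on $\hor(P)$ which equals $d$ on $\Omega(M)$, and
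\begin{equation}\label{Theta}
D_\omega^2\varphi=-\varphi^{(0)}\Theta_\omega(\varphi^{(1)}),\qquad\Theta_\omega(a)=d\omega\pi(a)+\omega^\otimes r(a).
\end{equation}
If $\omega$ is regular, then $D_\omega$ is a hermitian antiderivation.

The next lemma isolates an argument from the proof of that Theorem 4.12.

\begin{lem}\label{top}
Let $\Omega$ be a graded algebra with a counital graded homomorphism $\hF\colon\Omega\to\Omega\grten\Gamma^\wedge$, and let $\omega\colon V\to\Omega^1$ satisfy \eqref{con}. Suppose that a space $\h$ of horizontal elements satisfies $\Omega=\h\,\omega^\otimes(\iota\Lambda)$. Then $\h\otimes\Lambda\to\Omega$ is bijective, and $\h$ contains every horizontal element.
\end{lem}
\begin{proof}
Let $x=\sum\varphi_i\,\omega^\otimes(\iota\vartheta_i)$ with $\varphi_i\ne0$ and with the $\vartheta_i$ homogeneous and independent, of maximal degree $k$. Take the component of $\hF(x)$ in $\Omega\otimes\Gamma^{\wedge k}=\Omega\otimes\A\otimes\Lambda^k$ and apply $\epsilon$ to the middle factor. The result is $\sum_{|\vartheta_i|=k}\varphi_i\otimes\vartheta_i\neq0$. So $x\ne0$, and $x$ is horizontal only if $k=0$.
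\end{proof}

\section{Preconnections \& The Weil Homomorphism}

\begin{defn}
A \emph{horizontal pair} $(\h,D)$ consists of a nonnegatively graded comodule *-algebra $\h$, whose part $\h^0$ is a quantum principal bundle, and a covariant hermitian antiderivation $D$ of degree one with $D^2=0$ on $\h^G$. Morphisms are equivariant graded *-homomorphisms commuting with $D$. If $\h=\hor(P)$ and $D=d$ on $\Omega(M)$, then $D$ is called a \emph{preconnection}, as in \cite{D1}.
\end{defn}

The following two lemmas are versions of statements in \cite{D1} and \cite[Subsection 6.6]{D2}.

\begin{lem}\label{der}
Let $E$ be a covariant graded derivation of $\h$, of degree $n$, which vanishes on $\h^G$. There is a unique linear map $\zeta\colon\A\to\h^n$ with $E\varphi=(-1)^{n|\varphi|}\varphi^{(0)}\zeta(\varphi^{(1)})$. It is $\ad$-equivariant, $\zeta(1)=0$, and
\begin{equation}\label{zcom}
\zeta(a)\varphi=(-1)^{n|\varphi|}\varphi^{(0)}\zeta(a\varphi^{(1)})\qquad(a\in U).
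\end{equation}
\end{lem}
\begin{proof}
Put $\zeta(u_{ij})=\sum_kq_{ki}E(b_{kj})$. This map is equivariant, and \eqref{mult} gives the formula for $E$. Any solution satisfies $\zeta(a)=\sum q_kE(b_k)$ whenever \eqref{free} holds, so it is unique. If $a\in U$, then $\sum q_kb_k=0$, and both sides of \eqref{zcom} equal $\sum q_kE(b_k\varphi)$.
\end{proof}

Applied to $-D^2$, the lemma defines the \emph{curvature} $\Theta\colon\A\to\h^2$ by
$$D^2\varphi=-\varphi^{(0)}\Theta(\varphi^{(1)}).$$
Morphisms of horizontal pairs preserve it.

\begin{lem}\label{bianchi}
The restriction of $\Theta$ to $U$ extends to an equivariant *-homomorphism $\Theta\colon\Sy(U)\to\h$, and $D\Theta=0$.
\end{lem}
\begin{proof}
The defining relations of $\Sy(U)$ are \eqref{zcom} with $\varphi=\Theta(b)$. The identity $DD^2=D^2D$ gives $\varphi^{(0)}D\Theta(\varphi^{(1)})=0$, so $D\Theta=0$ by \eqref{free}. Finally, \eqref{zcom} gives $\Theta(\kappa^{-1}\varphi^{(1)})\varphi^{(0)}=D^2\varphi$. Conjugating and using uniqueness we find $\Theta(\kappa^{-1}a)^*=-\Theta(a^*)$, that is, $\Theta(a)^*=\Theta(a^\dagger)$.
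\end{proof}

\begin{pro}\label{weil}
The formula $W(p)=[\Theta(p)]$ defines a unital *-homomorphism $W\colon\I(U)\to H(\h^G)$. It depends only on $\h$ and on the restriction of $D$ to $\h^G$.
\end{pro}
\begin{proof}
The first claim follows from Lemma~\ref{bianchi}. For the second we use the transgression of \cite[Section 5]{D2}. Let $D+E$ be another operator of the same kind with $E(\h^G)=0$, and write $E\varphi=-(-1)^{|\varphi|}\varphi^{(0)}\zeta(\varphi^{(1)})$. Let $\Theta_t$ be the curvature of $D_t=D+tE$. It is polynomial in $t$. Since
$$\tfrac{d}{dt}D_t^2\varphi=(D_tE+ED_t)\varphi=-\varphi^{(0)}D_t\zeta(\varphi^{(1)}),$$
we have $\frac{d}{dt}\Theta_t=D_t\zeta$. Lift $p$ to an invariant tensor $\sum a_1\otimes\dots\otimes a_n$ and put
$$\psi_t=\sum\sum_{i=1}^n\Theta_t(a_1)\cdots\zeta(a_i)\cdots\Theta_t(a_n)\in\h^G .$$
As $D_t\Theta_t=0$, we get $\frac{d}{dt}\Theta_t(p)=D_t\psi_t=D\psi_t$. Now integrate from $0$ to $1$.
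\end{proof}

Recall from \cite{D2} that an embedded differential is an equivariant lift $\delta\colon V\to V^{\otimes2}$ of $d\colon V\to\Lambda^2$, compatible with the involutions. The curvature used there is $R_\omega=d\omega-\omega^\otimes\delta$.

\begin{thm}\label{main}
Let $\Omega(P)$ be a calculus satisfying one of the following conditions.

\smallskip
$(a)$ It admits a regular connection.

$(b)$ $\Gamma$ is inner, and for some connection $\omega$ the form $\omega(\theta)$ graded-commutes with $\Omega(M)$.

\smallskip\noindent
Then preconnections exist, and all of them give the same unital *-homomorphism
$$W\colon\I(U)\to H(M).$$
In case $(a)$, for every $\delta$ and every regular $\omega$ we have $D_\omega R_\omega=0$. The forms $R_\omega^\otimes(\vartheta)$ with $\vartheta\in(V^\otimes)^G$ are closed, and their classes lie in the image of $W$ and do not depend on $\omega$. Thus Theorem 5.3 of \cite{D2} holds without multiplicativity.
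\end{thm}
\begin{proof}
In case $(a)$ the operator $D_\omega$ is a preconnection, with curvature $\Theta_\omega$. The map $a\mapsto(\pi(a),r(a))$ embeds $\hV$ in $V\oplus V^{\otimes2}$, and $\Theta_\omega$ factors through $\hV$ by \eqref{Theta}. Since $d\pi(a)$ is the class of $-r(a)$ in $\Lambda^2$, the formula $j(v)=(v,-\delta v)$ defines an equivariant hermitian section $j\colon V\to\hV$. We have $R_\omega=\Theta_\omega j$, so $D_\omega R_\omega=0$. Moreover $R^\otimes_\omega(\vartheta)=\Theta_\omega(p)$, where $p\in\I(U)$ is any lift of the image of $j^\otimes\vartheta$ in $\I(\hV)$. Now Proposition~\ref{weil} applies.

In case $(b)$ put $\xi=\omega(\theta)$, so that $\hF\xi=\xi\otimes1+1\otimes\theta$. We subtract from $d$ the commutator with $\xi$, a familiar device for inner calculi \cite{BM}. For horizontal $\varphi$,
\begin{align*}
\hF(d\varphi)&=d\varphi^{(0)}\otimes\varphi^{(1)}+(-1)^{|\varphi|}\varphi^{(0)}\otimes d\varphi^{(1)},\\
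\hF[\xi,\varphi]&=[\xi,\varphi^{(0)}]\otimes\varphi^{(1)}+(-1)^{|\varphi|}\varphi^{(0)}\otimes(\theta\varphi^{(1)}-\varphi^{(1)}\theta).
\end{align*}
The last terms coincide. Hence $D=d-[\xi,\cdot\,]$ is a covariant antiderivation of $\hor(P)$. By assumption it equals $d$ on $\Omega(M)$. The same is true of $*D*$, so $(D+*D*)/2$ is a preconnection.
\end{proof}

In case $(b)$ one obtains a *-homomorphism on $(V^\otimes)^G$, as in \cite{D2}, by composing $W$ with the map induced by an equivariant hermitian section $V\to U$. It agrees with the map of \cite{D2} whenever that one is defined.

\section{Curvature Relations \& Reconstruction of the Calculus}

Consider $\Sy(U)\ltimes V^\otimes$, with $V$ in degree one, and its elements $\rho(a)=r(a)-a$ for $a\in\R$. They have degree two. By \eqref{r},
\begin{equation}\label{rho}
\rho(a)s=s^{(0)}\rho(as^{(1)})\qquad(s\in\Sy(U)),
\end{equation}
so they generate the ideal $\Sy(U)\,V^\otimes\rho(\R)V^\otimes$. This ideal is stable under the action, the coaction and the involution. Let $\W$ be the quotient algebra.

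\begin{defn}
We denote by $\Sy_\Gamma=\Sy(U)/\J$ the image of $\Sy(U)$ in $\W$, and we put $\I_\Gamma=\Sy_\Gamma^G$.
\end{defn}

Clearly $\R_2\subseteq\J$. Setting the generators of degree one equal to zero maps $\W$ onto $\Sy(V)$. So there are surjections
$$\Sy(\hV)\to\Sy_\Gamma\to\Sy(V).$$

\begin{lem}\label{freeW}
The product map $\Sy_\Gamma\otimes\iota\Lambda\to\W$ is bijective.
\end{lem}
\begin{proof}
The relations $r(a)=a$ shorten any word containing an element of $N$, so the map is onto. Put $\hF(s)=s^{(0)}\otimes s^{(1)}$ for $s\in\Sy(U)$ and $\hF(v)=\varpi(v)+1\otimes v$ for $v\in V$. This respects \eqref{cross}, by the crossed module law and the identity $va=a^{(1)}(v\circ a^{(2)})$ in $\Gamma^\wedge$. Further,
$$\hF r(a)=r(a^{(2)})\otimes\kappa(a^{(1)})a^{(3)}+\pi(a^{(2)})\otimes d\bigl(\kappa(a^{(1)})a^{(3)}\bigr)+1\otimes\pi(a^{(1)})\pi(a^{(2)}).$$
For $a\in\R$ the last two terms vanish. Hence $\hF$ descends to $\W$, and Lemma~\ref{top} applies.
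\end{proof}

Call a horizontal pair \emph{admissible} if $\Theta(\J)=0$.

\begin{pro}\label{recon}
$(i)$ If $\omega$ is regular, then $(\hor(P),D_\omega)$ is admissible. The connection is multiplicative if and only if $\Theta_\omega(\R)=0$.

\smallskip
$(ii)$ Every admissible pair $(\h,D)$ determines functorially a graded-differential *-algebra $\Omega[\h]\cong\h\otimes\Lambda$ satisfying (diff2). Its horizontal algebra is $\h$, and it has a canonical regular connection $\omega$ with $D_\omega=D$. For the pair in $(i)$ we recover $\Omega(P)$ and $\omega$.

\smallskip
$(iii)$ If $\h$ is generated by $\h^0$ and $D\bigl((\h^0)^G\bigr)$, then $\Omega[\h]$ satisfies (diff1).
\end{pro}
\begin{proof}
$(i)$ By regularity, $s\otimes t\mapsto\Theta_\omega(s)\omega^\otimes(t)$ is a homomorphism on $\Sy(U)\ltimes V^\otimes$. For $a\in\R$ we have $\Theta_\omega(a)=\omega^\otimes r(a)$. Both claims follow.

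$(ii)$ Apply the construction of \cite[Subsection 6.6]{D2} to $(\h,D)$ and the \emph{universal} calculus on $G$. It makes $\h\ltimes U^\otimes$ a graded-differential *-algebra with property (\emph{diff2}). If $\tilde\omega(a)$ denotes $a-\epsilon(a)1$ placed in degree one, then
$$d\varphi=D\varphi+(-1)^{|\varphi|}\varphi^{(0)}\tilde\omega(\varphi^{(1)}),\qquad d\tilde\omega(a)=\Theta(a)-\tilde\omega(a^{(1)})\tilde\omega(a^{(2)}),$$
and $\tilde\omega$ satisfies \eqref{con}. Project the second leg of $\hF$ to $\Gamma^\wedge$. After this, $\hF\tilde\omega(\R)\subseteq\tilde\omega(\R)\otimes\A$. Thus $\hF$ and $*$ descend to the quotient $\Omega[\h]$ by the differential ideal generated by $\tilde\omega(\R)$.

As an algebra, $\Omega[\h]$ is $\h\ltimes V^\otimes$ modulo the elements $\rho_\h(a)=r(a)-\Theta(a)$, $a\in\R$. By \eqref{r} and \eqref{zcom} they satisfy \eqref{rho} with any $\varphi\in\h$ in place of $s$. So they generate the ideal $\h\,V^\otimes\rho_\h(\R)V^\otimes$. As a left $\h$-module, therefore,
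$$\Omega[\h]=\h\otimes_{\Sy(U)}\W=\h\otimes_{\Sy_\Gamma}\W=\h\otimes\iota\Lambda,$$
by admissibility and Lemma~\ref{freeW}. By Lemma~\ref{top} its horizontal algebra is $\h$. The map $\omega(v)=v$ is a regular connection, and $D_\omega=D$.

For the pair in $(i)$, the map $\varphi\otimes t\mapsto\varphi\,\omega^\otimes(t)$ induces a differential *-homomorphism $\Omega[\hor(P)]\to\Omega(P)$. It is bijective by \cite[Theorem 4.12]{D2}.

$(iii)$ The differential subalgebra generated by $\h^0$ contains $\h$. It also contains $\omega\pi(a)=\sum q_k(db_k-Db_k)$, with $q_k,b_k$ as in \eqref{free}.
\end{proof}

\section{Universal Characteristic Classes}

We keep $G$ and $\Gamma$ fixed. A \emph{morphism of calculi} is a graded-differential *-homomorphism intertwining the maps $\hF$.

\begin{defn}
A \emph{characteristic class of regular connections}, of degree $n$, assigns an element $c(P,\omega)\in H^n(M)$ to every calculus $\Omega(P)$ with a regular connection $\omega$. It is required to be compatible with all morphisms of calculi that preserve the connections. Characteristic classes of regular multiplicative connections are defined in the same way.
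\end{defn}

We treat the two cases together. Let $\Sy$ stand for $\Sy_\Gamma$ in the first case and for $\Sy(V)$ in the second. A horizontal pair has \emph{type} $\Sy$ if its curvature factors through $\Sy$. Such pairs are admissible, and their Weil homomorphism factors through $\Sy^G$.

\begin{lem}\label{univ}
Every quantum principal bundle $\B$ determines functorially a pair $\h(\B)$ of type $\Sy$ with $\h(\B)^0=\B$, and:

\smallskip
$(i)$ the map $W\colon\Sy^G\to H(\h(\B)^G)$ is bijective;

$(ii)$ every pair $\h$ of type $\Sy$ receives a morphism from $\h(\h^0)$.
\end{lem}
\begin{proof}
Let $(T,\partial)$ be the universal differential envelope of the algebra $\B$. Its cohomology is $\C$. Put $\h(\B)=T\ltimes\Sy$. The relation $s\psi=\psi^{(0)}(s\circ\psi^{(1)})$ holds for all $s\in\Sy$ and $\psi\in\h(\B)$.

Write $[a]\in\Sy$ for the image of $a-\epsilon(a)1$, and put $L\psi=\psi^{(0)}[\psi^{(1)}]$. This map is covariant. It is a derivation, because $[ab]=[a]\circ b+\epsilon(a)[b]$. It is hermitian, because
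$$(L\psi)^*=-[\kappa(\psi^{(1)})^*]\,\psi^{(0)*}=-\psi^{(0)*}\bigl([\kappa(\psi^{(2)})^*]\circ\psi^{(1)*}\bigr)=L(\psi^*).$$
It vanishes on $\Sy$, by \eqref{flip} for the universal calculus.

Define an antiderivation $D$ by
$$Db=\partial b,\qquad D(\partial b)=-Lb,\qquad D\Sy=0 .$$
This is compatible with the Leibniz relations of $T$ because $L$ is a derivation. It is compatible with \eqref{cross} because $D$ is covariant on $T$. On generators we see that $D$ is hermitian and that $D^2=-L$. So we have a horizontal pair, whose curvature is $a\mapsto[a]$.

Filter the complex $\h(\B)^G$ by the degree in $\Sy$. The filtration is finite in each total degree. The associated graded complex is $(T\otimes\Sy)^G$ with differential $\partial\otimes\id$. Its cohomology is $\Sy^G$, by exactness of invariants. This proves $(i)$.

For $(ii)$, send $b\mapsto b$, $\partial b\mapsto Db$ and $s\mapsto\Theta(s)$. The relation \eqref{cross} is preserved by \eqref{zcom}.
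\end{proof}

The algebras $\Omega[\h(\B)]$ need not satisfy (\emph{diff1}). The next construction repairs this without losing any cohomology class.

\begin{lem}\label{stab}
There is a functor $\h\mapsto K\h$ on pairs of type $\Sy$, with a natural morphism $\h\to K\h$, such that:

\smallskip
$(i)$ $\Omega[K\h]$ satisfies (diff1);

$(ii)$ the morphism $\h\to K\h$ has a natural left inverse $\eta\colon K\h\to\h$, which is graded, covariant and right $\h$-linear, and which commutes with $D$.
\end{lem}
\begin{proof}
Let $K=M_3(\C)[\tau,\tau^{-1}]$, where $\tau$ has degree one and commutes with matrices. Define the involution by $e_{jk}^*=e_{4-k,4-j}$ and $(\tau^n)^*=(-1)^{n(n-1)/2}\tau^n$. The element $\nu=ie_{13}\tau$ satisfies $\nu^2=0$ and $\nu^*=-\nu$. Hence $[\nu,\cdot\,]$ is a hermitian differential on $K$.

Let $K\h$ be the part of nonnegative degree in $K\grten\h$, with the tensor product antiderivation. Its part of degree zero contains $\h^0$, so it satisfies \eqref{free}. Its curvature is $1\otimes\Theta$. Thus $K\h$ is a pair of type $\Sy$.

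We have $De_{33}=\nu$, so $\tau\in M_3(\C)(De_{33})M_3(\C)$. Since $(K\h)^n=\tau^n(K\h)^0$, part $(i)$ follows from Proposition~\ref{recon}$(iii)$.

The coefficient of $e_{22}\tau^0$ is a functional on $K$ which kills $[\nu,K]$ and equals $1$ on the unit. Tensoring it with $\id_\h$ gives $\eta$.
\end{proof}

\begin{thm}\label{class}
Let $G$ and $\Gamma$ be arbitrary.

\smallskip
$(i)$ The Weil homomorphism identifies $\I_\Gamma$ with the graded algebra of all characteristic classes of regular connections. In particular every such class has even degree and is independent of the connection. There is a single calculus with a regular connection on which $W\colon\I_\Gamma\to H(M)$ is injective.

\smallskip
$(ii)$ The same holds for regular multiplicative connections, with $\I(V)$ in place of $\I_\Gamma$.

\smallskip
$(iii)$ The part of degree two in $\I_\Gamma$ is $\hV^G\cong V^G\oplus N^G$. If $\Lambda$ is Koszul, or if $\A$ is cocommutative, then $\I_\Gamma=\I(\hV)$.
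\end{thm}
\begin{proof}
Morphisms preserving the connection preserve $\Theta_\omega$. So each $p\in\Sy^G$ gives a characteristic class $W(p)$. On the calculus $\Omega[K\h(\A)]$ the map $W$ is injective, since its composite with $\eta$ is the bijection of Lemma~\ref{univ}$(i)$.

Now let $c$ be any characteristic class. For a pair $\h$ of type $\Sy$ put
$$\tilde c(\h)=\eta\bigl(c(\Omega[K\h],\omega)\bigr)\in H(\h^G).$$
This is natural with respect to morphisms of pairs. The morphism $\Omega(P)=\Omega[\hor(P)]\to\Omega[K\hor(P)]$ shows that $\tilde c(\hor(P),D_\omega)=c(P,\omega)$.

By Lemma~\ref{univ}$(i)$ we have $\tilde c(\h(\B))=W(p_\B)$ for a unique $p_\B\in\Sy^G$. For two bundles $\B$ and $\B'$, the product algebra $\B\times\B'$ is again a bundle, and it projects onto both. By naturality $p_\B=p_{\B\times\B'}=p_{\B'}$. Call this common element $p$. Lemma~\ref{univ}$(ii)$ gives $\tilde c(\h)=W(p)$ for every $\h$, and so $c=W(p)$.

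This proves $(i)$ and $(ii)$. Part $(iii)$ follows from Proposition~\ref{pbw}.
\end{proof}

\section{Examples, Counterexamples \& Concluding Remarks}

\subsection{Circle Bundles}
Let $G=U(1)$, with generator $z$. Let $V$ be spanned by $\zeta=\pi(z)$, where $\zeta\circ z=\lambda\zeta$ and $\lambda\neq0,-1$ is real. Then $\pi(z^n)=n_\lambda\zeta$ and $r(z^n)=n_\lambda^2\,\zeta\otimes\zeta$, where $n_\lambda=(\lambda^n-1)/(\lambda-1)$, read as $n$ for $\lambda=1$. Hence $\dim\hV=2$, and
$$\I_\Gamma=\C[x,y],\qquad W(x)=[d\omega(\zeta)],\qquad W(y)=[\omega(\zeta)^2].$$
The theory of \cite{D2} sees only the Euler class $x$.

The class $y$ already appears over a classical torus. Take $\lambda=1$ and $M=T^3$, with the shear $\gamma(x_1,x_2,x_3)=(x_1,x_2+x_3,x_3)$. Let $L_1$ be a hermitian line bundle with a unitary connection of curvature $\Phi=2\pi i\,dx_1\wedge dx_2$. Define line bundles with connection $L_n$, $n\in\mathbb Z$, by $L_{m+n}=L_m\otimes\gamma^{m*}L_n$. Put $\h=\bigoplus_n\Omega(M,L_n)$. For $\varphi\in\Omega(M,L_m)$ the product and involution are $\varphi\psi=\varphi\wedge\gamma^{m*}\psi$ and $\varphi^*=\gamma^{-m*}\bar\varphi$. The connections define $D$.

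The form $\Psi=\gamma^*\Phi-\Phi=2\pi i\,dx_1\wedge dx_3$ is $\gamma$-invariant. The curvature of $L_n$ is $n\Phi+\binom n2\Psi$, and so
$$\Theta(z^n)=-\gamma^{-n*}\Bigl(n\Phi+\tbinom n2\Psi\Bigr)=-n\Phi+\tfrac12(n^2+n)\Psi .$$
This factors through $\hV$. By Propositions~\ref{pbw} and~\ref{recon}, $\Omega[\h]$ is a calculus with a regular connection, and $W(y)=\frac12[\Psi]\ne0$.

Since $W$ does not depend on the preconnection, no calculus with this $\Gamma$, these horizontal forms and this base differential has a regular multiplicative connection. The passage to a quotient calculus in \cite{D2} sets $\Psi$ equal to zero.

\subsection{Classical Groups}
Let $G$ be a compact Lie group of positive dimension with the classical calculus. Then $\R=U^2$ and $\hV=U/U^3$. The algebra $\Lambda$ is an exterior algebra, so $\I_\Gamma=\I(\hV)$.

Let $e_i$ be an orthonormal basis of $\mathfrak g$ for an invariant scalar product. Let $\mathfrak U$ be generated by $\mathfrak g$ and a central element $\hbar$, with $XY-YX=\hbar[X,Y]_{\mathfrak g}$. Put
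$$f(a)=\sum_i(e_ia)(1)\,e_i+\frac\hbar2\sum_i(e_i^2a)(1).$$
For $a\in U$ we have $f(ab)=f(a)\epsilon(b)+\hbar\sum_i(e_ia)(1)(e_ib)(1)$. So $f$ respects the relations of $\Sy(\hV)$, and it maps $\I_\Gamma$ onto $\mathfrak U^G$. At $\hbar=0$ we recover the classical invariant polynomials. At $\hbar=1$ we obtain the invariants of the enveloping algebra, which appear in the noncommutative Weil algebra of \cite{AM1}.

\subsection{A Bundle Without Regular Connections}
For inner calculi, condition $(b)$ of Theorem~\ref{main} is strictly weaker than $(a)$. Let $\gamma$ be a hyperbolic linear automorphism of $T^2$ with eigenvalue $\lambda>1$. Let $\alpha\neq0$ be a constant imaginary $1$-form with $\gamma^*\alpha=\lambda\alpha$. On $U(1)$ use the calculus of Subsection 6.1, which is inner with $\theta=\zeta/(\lambda-1)$.

Adjoin to $\Omega(T^2)$ an anticommuting generator $\xi=-\xi^*$ with $\xi^2=0$. Then adjoin a unitary $z$ with
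$$z^{-1}wz=\gamma^*w\quad(w\in\Omega(T^2)),\qquad z^{-1}\xi z=\lambda\xi+\alpha .$$
Put $d=d_0+[\xi,\cdot\,]$, where $d_0$ is the de Rham differential extended by $d_0\xi=d_0z=0$. Put $\hF z=z\otimes z$ and $\hF\xi=\xi\otimes1+1\otimes\theta$. Since $z^{-1}dz=(\lambda-1)\xi+\alpha$, this is a calculus. Its base algebra is $\Omega(T^2)$, and $(b)$ holds.

A regular connection $\omega(\theta)=\xi+\beta$ would satisfy $\alpha=(\lambda-\gamma^*)\beta$. After averaging over $T^2$ we could take $\beta$ constant. This is impossible, because $\gamma^*$ is diagonalizable on constant forms.

\subsection{Limits of the Construction}
It is observed in \cite{D3,D4} that a regular class may be nontrivial on the total space, and then has no counterpart for general bundles. Lemmas~\ref{univ} and~\ref{stab} turn this into a precise obstruction.

\begin{pro}
Let $v\in V^G$ satisfy $dv\neq0$ in $\Lambda$. There is no assignment of a class in $H^2(M)$ to every calculus which is compatible with surjective morphisms and equals $[R_\omega(v)]$ for regular multiplicative $\omega$.
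\end{pro}
\begin{proof}
Take $\h=\h(\A)=T\ltimes\Sy(V)$ and $\Omega(P)=\Omega[K\h]$. The universal envelope of $\Omega^0(P)$ is an acyclic calculus which maps onto $\Omega(P)$. So the assignment would make $\Theta(v)$ exact in $\Omega(P)$. The map $\eta\otimes\id$ from $K\h\otimes\Lambda$ to $\h\otimes\Lambda$ commutes with $d$. Hence $\Theta(v)=dx$ in $\Omega[\h]$.

Write $x=\varphi+\sum b_i\,\omega(v_i)$ with $\varphi\in T^1$ and $b_i\in\A$. The component of $dx$ in $T^2$ is $\partial\varphi$, so $\varphi=\partial b$ for some $b$. Subtracting $db$, we may assume that $\varphi=0$. The horizontal component of $dx$ is then $\sum b_i\Theta(v_i)$, which forces $x=\omega(v)$. But then $dx-\Theta(v)=1\otimes dv\ne0$.
\end{proof}

The universal calculus on $\mathbb Z_2$ is inner and has $d\theta\ne0$. So the commutation assumption in $(b)$ cannot be dropped. The next result shows that innerness cannot be dropped either. Its source is that the classes of \cite{D2} are not homotopy invariant.

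\begin{pro}
Let $G$ be the free unitary quantum group $U_4^+$, with the universal calculus, and put $\chi=\sum_ju_{jj}-4\in V^G$. There is a calculus $\Omega(P)$ whose base algebra is the de Rham algebra of $X=S^2\times[1,2]$ and is graded-central in $\Omega(P)$. For each $t$ it maps onto a calculus over $S^2\times\{t\}$, by a morphism which restricts the base forms. The latter calculus has a regular multiplicative connection with
$$[R_\omega(\chi)]=-t^{-1}[\Phi],$$
where $[\Phi]\in H^2(S^2)$ is nonzero and independent of $t$. No class in $H^2(X)$ restricts to all these classes.
\end{pro}
\begin{proof}
For $t\in[1,2]$ the equations $\mu+\mu'=4-t$ and $\mu^{-1}+\mu'^{-1}=4-t^{-1}$ have distinct positive solutions, smooth in $t$. Put $Q=\mathrm{diag}(t,\mu,\mu')$, so that $\mathrm{tr}\,Q=\mathrm{tr}\,Q^{-1}=4$.

By \cite[Theorem 3.9 and Section 6]{BRV}, $Q$ defines a unitary fiber functor on the representations of $G$, and hence a bundle $\B_t$ over a point. This algebra is generated by a $3\times4$ matrix $y$ such that $y$ and $Q^{1/2}\bar y$ are unitary, with $F(y_{ij})=\sum_ky_{ik}\otimes u_{kj}$. All intertwiners between words in $u$ and $\bar u$ are generated by the duality maps \cite{Ba}, whose images depend smoothly on $t$. So the finite-dimensional spectral subspaces of the $\B_t$ form smooth vector bundles, with smooth product and involution.

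The circle acts on each $\B_t$ by multiplying the first row of $y$. Twist the family by the Hopf fibration of $S^2$, using this action. Let $\B$ be the algebra of smooth sections over $X$ with finitely many spectral components. Then $\B^G=C^\infty(X)$, and \eqref{free} follows by a partition of unity.

Let $\h_t$ be the algebra of forms on $S^2\times\{t\}$ with values in the twisted $\B_t$. A connection on the Hopf fibration, with curvature $\Phi$, makes it a horizontal pair. Since $\R=0$, Proposition~\ref{recon} gives a calculus $\Omega[\h_t]$ with a regular multiplicative connection. Locally $D^2y_{1j}=\Phi y_{1j}$, and $D^2$ kills the other rows. Therefore
$$R_\omega(\chi)=\Theta(\chi)=-\sum_{i,j}y_{ij}^*D^2y_{ij}=-\Phi\sum_jy_{1j}^*y_{1j}=-t^{-1}\Phi .$$

Let $\Omega(P)$ be the universal differential algebra on $\B$ in which the forms generated by $C^\infty(X)$ obey the relations of $\Omega(X)$ and are graded-central. These relations are preserved by $\hF$ and $*$, so $\Omega(P)$ is a calculus. By universality it maps onto each $\Omega[\h_t]$. It remains to identify its base algebra.

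Over a contractible open set $O$, trivialize the spectral vector bundles, and let $B_0$ be the fiber. Then $\B$ acts on the complex $\Omega(O)\otimes B_0$ by left multiplication. The graded $\Omega(O)$-linear endomorphisms of this complex form a differential algebra containing $\Omega(O)$ centrally. By universality $\Omega(P)$ maps to it. Hence $\Omega(X)\to\Omega(P)$ is injective.

Put $\h=\Omega(X)\B$, and define $\omega(u_{ij})=\sum_kq_{ki}\,db_{kj}$ for each irreducible $u$. This map satisfies \eqref{con}. By \eqref{mult}, $\Omega^1(P)=\B\,d\B\subseteq\h^1+\B\,\omega(V)$. As $\Omega(X)$ is central, it follows that $\Omega(P)=\h\,\omega^\otimes(V^\otimes)$. Lemma~\ref{top} gives $\hor(P)=\h$, so the base algebra is $\h^G=\Omega(X)$.

Finally, a de Rham class of $X$ has the same restriction to every slice.
\end{proof}

\subsection{Concluding Remarks}
The definition of a bundle in \cite{D2} imposes no positivity, and the algebras of Lemma~\ref{stab} use this freedom. Theorem~\ref{class} is not claimed for the smaller category of pre-$C^*$-bundles.

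Two questions are left open. We have not determined all natural classes under condition $(b)$. Also, although $\Sy_\Gamma$ is given by an explicit presentation of $\W$ for every calculus, we do not know whether it always coincides with $\Sy(\hV)$.

\appendix
\section{On the Relations Among Curvature Components}

The following is a statement of Poincar\'e--Birkhoff--Witt type. The argument is modelled on those of \cite{BG,BeG}.

\begin{pro}\label{pbw}
The map $\Sy(\hV)\to\Sy_\Gamma$ is always bijective in degree two. It is bijective in all degrees if $\Tor_3^\Lambda(\C,\C)$ has no component of even internal degree, and in particular if $\Lambda$ is Koszul. It is also bijective if $\A$ is cocommutative.
\end{pro}
\begin{proof}
Put $S=\Sy(\hV)$ and $A=S\ltimes V^\otimes$. For $n\in N$ let $\hat n\in\hV$ be the corresponding jet, and put $\rho(n)=n-\hat n$. Then $\W=A/\K$, where $\K=S\,V^\otimes\rho(N)V^\otimes$. We have to prove that $S\cap\K=0$. In degree two this is clear, because $\K_2=\rho(N)$.

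Let $S^+$ be the part of positive degree. Both $S^+A$ and $S^+\K$ are two-sided ideals. We have $A/S^+A=V^\otimes$, and the image of $\K$ there is $I=(N)$.

Assume the condition on $\Tor_3$. Let $m\ge4$ be even, and suppose that $S\cap\K$ vanishes in degrees below $m$. By Lemma~\ref{freeW}, $A_k=\K_k\oplus(S\otimes\iota\Lambda)_k$ for $k<m$. Let $\Pi$ be the projection onto the second summand, extended $S$-linearly to $\bigoplus_{k<m}S\otimes V^{\otimes k}$. It kills $(S^+\K)_m$ and fixes $S$. Hence $S\cap(S^+\K)_m=0$. We also have
\begin{equation}\label{ind}
\K_k\cap S^+A=(S^+\K)_k
\end{equation}
for $k<m$. Indeed, an element $x=\sum s_it_i$ of the left side, with $s_i\in S^+$ and $t_i\in V^\otimes$, equals $x-\Pi x=\sum s_i(t_i-\Pi t_i)$. It suffices to prove \eqref{ind} for $k=m$.

Let $y\in\K_m\cap S^+A$, and write $\rho(n\otimes t)=\rho(n)t$. Modulo $S^+\K$ we have $y=\rho(x)+y'$, with $x\in N\otimes V^{\otimes(m-2)}$ and $y'\in V\K_{m-1}$. Reduction modulo $S^+A$ shows that $x$ lies in
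$$Z_m=\bigl(N\otimes V^{\otimes(m-2)}\bigr)\cap\bigl(V\otimes I_{m-1}\bigr).$$
The minimal resolution $\cdots\to N\otimes\Lambda\to V\otimes\Lambda\to\Lambda\to\C$ gives
$$\Tor^\Lambda_{3,m}(\C,\C)=Z_m\big/\bigl(N\otimes I_{m-2}+Z_{m-1}\otimes V\bigr).$$
This space is zero, so $x$ is a sum of elements of two kinds. We claim that $\rho(x)\in V\K_{m-1}+S^+\K$ for each kind.

First let $x=n\otimes t$ with $t\in I_{m-2}$. Lift $t$ to $\tilde t\in\K_{m-2}$. By \eqref{rho}, modulo $S^+\K$ we have $\rho(n)t\equiv\rho(n)\tilde t\equiv n\tilde t$, and this lies in $V\K_{m-1}$.

Next let $x=x'\otimes v$ with $x'\in Z_{m-1}$. Lift $x'$ to $y''\in V\K_{m-2}$. Then $\rho(x')-y''\in S^+\K$ by \eqref{ind}, and we multiply by $v$ on the right.

Thus $y\equiv\sum v_ik_i$ modulo $S^+\K$, with independent $v_i\in V$ and $k_i\in\K_{m-1}$. Reduction modulo $S^+A$ gives $k_i\in S^+A$. So $k_i\in S^+\K$ by \eqref{ind}, and $y\in S^+\K$. This completes the induction, since $S$ vanishes in odd degrees.

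If $\A$ is cocommutative, then $\sigma$ is the flip and $N$ consists of symmetric tensors. Let $\mathfrak l$ be the Lie superalgebra generated by the odd space $V$ and the central even space $\hV$, with relations $\rho(N)$. Then $\W$ is the enveloping algebra of $\mathfrak l$. The space $\hV$ embeds in $\mathfrak l$ by the statement in degree two. So its symmetric algebra $S$ embeds in $\W$, by the classical Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\end{document}
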